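\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem, indentfirst}
\usepackage{titlesec}
\titlelabel{\thetitle.\,\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem \ref{mainCMG}}
\newtheorem*{thmB}{Theorem \ref{mainEC}}
\newcommand{\sat}{\mathrm{sat}}

\begin{document}

\title{\bf Short proofs for the saturation numbers of complete multipartite graphs and even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The saturation number $\sat(n,F)$ is the least size of an $n$-vertex graph that contains no copy of $F$ but acquires one whenever an edge is added. In 2025, Mohammadian, Poursoltani, and Tayfeh-Rezaie determined it up to an additive constant for complete multipartite graphs and for cycles of even length at least $28$. We give shorter proofs of both theorems in their full range. For cycles, their classification of trees is replaced by one lemma on pairs of long paths and a degree-sum identity.
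\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A graph is \emph{$F$-saturated} if it contains no copy of $F$, while adding any missing edge creates one. The \emph{saturation number} $\sat(n,F)$ is the least number of edges of an $F$-saturated graph with $n$ vertices. Erd\H{o}s, Hajnal, and Moon \cite{ehm} determined it for complete graphs, and K\'aszonyi and Tuza \cite{kt} showed that it is $O(n)$ for every fixed $F$. Many further results are collected in \cite{survey}.

Write $K_{s_1,\ldots,s_r}$ for the complete multipartite graph whose parts have $s_1,\ldots,s_r$ vertices. Bohman, Fonoberova, and Pikhurko \cite{bfp} found its saturation number with error $O(n^{3/4})$, and with error $O(1)$ when the largest part is unique. Mohammadian, Poursoltani, and Tayfeh-Rezaie removed this condition.

\begin{theorem}[\cite{mpt}]\label{mainCMG}
If $r\geqslant2$ and $1\leqslant s_1\leqslant\cdots\leqslant s_r$ are fixed, then
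$$\sat(n,K_{s_1,\ldots,s_r})=\left(s_1+\cdots+s_{r-1}+\frac{s_r-3}{2}\right)n+O(1).$$
\end{theorem}

We prove Theorem \ref{mainCMG} in Section \ref{scmg}. The way we assemble a copy of $K_{s_1,\ldots,s_r}$ and the final count come from \cite{mpt}, and Ramsey's theorem was already applied to vertices of small degree in \cite[Lemma 7]{bfp}. The simplification is that one monochromatic set of four vertices does the work of the three lemmas in \cite[Section 3]{mpt}.

For the cycle $C_k$, the cases $k=4,5,6$ are treated in \cite{oll}, \cite{chen}, and \cite{lan}, respectively. F\"uredi and Kim \cite{fk} proved that
\begin{equation}\label{fur}
\frac{k+3}{k+2}\,n-1<\sat(n,C_k)<\frac{k-3}{k-4}\,n+\binom{k-4}{2}
\end{equation}
for $k\geqslant7$ and $n\geqslant2k-5$. They conjectured that the upper bound is correct up to $O(k^2)$ when $k$ is large. The second theorem of \cite{mpt}, which takes up most of that paper, confirms the conjectured coefficient for long even cycles.

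\begin{theorem}[\cite{mpt}]\label{mainEC}
If $k\geqslant28$ is a fixed even integer, then
$$\sat(n,C_k)=\frac{k-3}{k-4}\,n+O(1).$$
\end{theorem}

The proof in \cite{mpt} grows a breadth-first forest, classifies the trees that carry little surplus, and then moves weight between several families of trees. Our proof, given in Section \ref{sec}, needs no classification. We first enlarge the set of roots until no short path leaves it and returns. A single lemma then controls all the long paths that could spoil the count, and the count itself follows from a degree-sum identity.

Several ingredients are borrowed. From \cite{mpt} we take the idea of rooting a forest at the vertices of large degree, the removal of repeated paths in Lemma \ref{reduce}, and the use of $C_k$-freeness to bound a family of pairwise joined sets. Lemma \ref{pair} is modeled on \cite[Lemma 4.3]{mpt}. Deleting the vertices of degree one and absorbing short returning paths are devices of F\"uredi and Kim \cite{fk}. Only the three theorems recalled in Section \ref{prelim} are used without proof.

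\section{Preliminaries}\label{prelim}

We write $N(v)$, $N[v]$, and $\deg(v)$ for the neighborhood, the closed neighborhood, and the degree of a vertex $v$. The subgraph of $H$ induced by $U$ is $H[U]$, and $e(U)$ is its number of edges. The length of a path or a walk is its number of edges, and a single vertex is a path of length $0$. Constants hidden by $O(1)$ depend only on the forbidden graph.

The upper bounds in both theorems are known. The first is the complete multipartite case of the general bound of K\'aszonyi and Tuza.

\begin{theorem}[\cite{kt}]\label{upperCMG}
Let $r\geqslant2$, $1\leqslant s_1\leqslant\cdots\leqslant s_r$, and $s=s_1+\cdots+s_r$. Then $\sat(n,K_{s_1,\ldots,s_r})\leqslant(2s-s_r-3)n/2+O(1)$.
\end{theorem}

\begin{theorem}[\cite{fk}]\label{upperEC}
For $k\geqslant7$ and $n\geqslant2k-5$, the upper bound in \eqref{fur} holds.
\end{theorem}

For the lower bounds we need only Ramsey's theorem.

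\begin{theorem}[\cite{ram}]
For all positive integers $c$ and $h$ there is an integer $R$ such that, whenever the pairs of an $R$-element set are colored with $c$ colors, some $h$ elements have all their pairs of the same color.
\end{theorem}

\section{Complete multipartite graphs}\label{scmg}

Throughout this section, $F=K_{s_1,\ldots,s_r}$ is as in Theorem \ref{mainCMG}, and $H$ is an $F$-saturated graph with $n$ vertices. Put $s=s_1+\cdots+s_r$ and $q=2s-s_r-3$.

\begin{lemma}\label{four}
For every $a\geqslant0$ there is an integer $R(a)$ such that any $R(a)$ pairwise nonadjacent vertices of degree $a$ include two vertices $u,v$ with $a+|N(u)\cap N(v)|\geqslant q$.
\end{lemma}

\begin{proof}
Order the given vertices, and list the $a$ neighbors of each of them. For $x<y$, fix a copy $F_{xy}$ of $F$ in $H+xy$. It uses the edge $xy$, so it has two different parts $P_{xy}\cup\{x\}$ and $Q_{xy}\cup\{y\}$, where $x\notin P_{xy}$ and $y\notin Q_{xy}$. Let $S_{xy}$ be the union of its other parts. Then $Q_{xy}\cup S_{xy}\subseteq N(x)$ and $P_{xy}\cup S_{xy}\subseteq N(y)$. Color the pair $x<y$ by the positions of $Q_{xy}$ and $S_{xy}$ in the list of $x$, together with the positions of $P_{xy}$ and $S_{xy}$ in the list of $y$. There are at most $9^a$ colors, so for large $R(a)$ there is a monochromatic set $z_1<z_2<z_3<z_4$.

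For $i<j$, the set $Q_{z_iz_j}=Q_i$ depends only on $i$, and $P_{z_iz_j}=P_j$ depends only on $j$. The set $S_{z_iz_j}$ is determined by $i$ and also by $j$, so it is the same set $S$ for all pairs. Moreover, $|Q_1|=|Q_2|$ and $|P_3|=|P_4|$. The sets $Q_1\cup Q_2$, $P_3\cup P_4$, and $S$ are pairwise disjoint and completely joined in $H$. If $Q_1\neq Q_2$ and $P_3\neq P_4$, then the first two sets are large enough to replace the parts $Q_1\cup\{z_3\}$ and $P_3\cup\{z_1\}$ of $F_{z_1z_3}$. This gives a copy of $F$ in $H$, which is impossible.

Suppose that $Q_1=Q_2$. Then $z_2$ is adjacent to all $s-2$ vertices of $P_2\cup Q_1\cup S$, so $a\geqslant s-2$. Also, $Q_1\cup S$ consists of $s-2-|P_2|\geqslant s-s_r-1$ common neighbors of $z_1$ and $z_2$. These two bounds add up to $q$. If $P_3=P_4$, the same argument applies to $z_3$ and $z_4$.
\end{proof}

\begin{thmA}
With the notation above, $\sat(n,F)=qn/2+O(1)$.
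\end{thmA}

\begin{proof}
For $0\leqslant a<q$, choose a maximal independent set $M_a$ of vertices of degree $a$ such that $a+|N(u)\cap N(v)|<q$ for all distinct $u,v\in M_a$. Let $Z$ be the union of the sets $N[u]$ over all $a$ and all $u\in M_a$. Lemma \ref{four} gives $|Z|=O(1)$. Every $v\notin Z$ satisfies
$$\deg(v)+|N(v)\cap Z|\geqslant q.$$
This is clear if $\deg(v)\geqslant q$, and otherwise it follows from the maximality of $M_{\deg(v)}$. Summing over $v\notin Z$ counts each edge at most twice, so $2|E(H)|\geqslant q(n-|Z|)$. Theorem \ref{upperCMG} gives the matching upper bound.
\end{proof}

\section{Even cycles}\label{sec}

For a graph $G$, put
$$\Phi(G)=(k-4)|E(G)|-(k-3)|V(G)|.$$
By Theorem \ref{upperEC}, it is enough to show that $\Phi(G)\geqslant-O(1)$ for every $C_k$-saturated graph $G$. We make two reductions in the first subsection and prove this bound in the second.

\subsection{General properties}

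In a $C_k$-saturated graph, any two nonadjacent vertices are the ends of a path of length $k-1$. The facts about degree-one vertices in the next lemma go back to \cite{bcepst}; see also \cite{fk}.

\begin{lemma}\label{leaves}
Let $k\geqslant5$, and let $G$ be a $C_k$-saturated graph with at least $k$ vertices. Obtain $H$ by deleting the degree-one vertices of $G$, and let $Y$ be the set of their neighbors. Then $H$ is $C_k$-saturated and has minimum degree at least $2$. Each $y\in Y$ lies in $H$ and has exactly one deleted neighbor, and all other neighbors of $y$ have degree at least $3$ in $H$.
\end{lemma}

\begin{proof}
Inner vertices of paths are never deleted, so $H$ is $C_k$-saturated. Let $x$ be a deleted vertex with neighbor $y$. Since $G$ is connected, $y$ has another neighbor. Let $w$ be any such neighbor, and take a path $xyy'\ldots zw$ of length $k-1$. The vertices $y,y',z$ lie in $H$, and so does $w$, which is adjacent to $y$ and $z$. Hence $x$ is the only deleted neighbor of $y$, and $y$ has the two neighbors $y',w$ in $H$. The vertices of $H$ outside $Y$ keep their degrees, so $H$ has minimum degree at least $2$.

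Suppose that $y$ and $z$ are the only neighbors of $w$ in $H$. A path of length $k-1$ from $x$ to $z$ avoids $w$, as otherwise it would be $xywz$. Replacing $x$ by $w$ and adding the edge $zw$ turns it into a $C_k$, a contradiction.
\end{proof}

Call a graph \emph{reduced} if it does not have four paths of length $k-3$ with the same two ends and with all inner vertices of degree two.

\begin{lemma}\label{reduce}
For $k\geqslant5$ and every $C_k$-saturated graph $G$, there is a reduced $C_k$-saturated graph $G'$ with $\Phi(G')=\Phi(G)$.
\end{lemma}

\begin{proof}
Four such paths have disjoint interiors. Delete the interior of one of them. This removes $k-4$ vertices and $k-3$ edges, so $\Phi$ is unchanged. If a path of length $k-1$ between two remaining vertices meets the deleted set, then it consists of the whole fourth path and two more vertices. It therefore misses the interior of one of the other three paths, and can be rerouted through that path. So the smaller graph is $C_k$-saturated, and we repeat until it is reduced.
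\end{proof}

\subsection{Proof of Theorem \ref{mainEC}}

Let $k=2\ell\geqslant28$, and let $G$ be $C_k$-saturated. We may assume that $G$ is reduced, and that it has at least $k$ vertices, since otherwise $\Phi(G)=O(1)$. With $H$ and $Y$ as in Lemma \ref{leaves}, we have
\begin{equation}\label{phi}
\Phi(G)=(k-4)|E(H)|-(k-3)|V(H)|-|Y|.
\end{equation}
From now on, degrees and distances are taken in $H$.

Let $B$ be the set of vertices of degree at least $48k$. As $H$ has diameter at most $k-1$, its order is $O(1)$ if $B=\varnothing$. So assume that $B\neq\varnothing$. Choose a maximal set $U$ with $B\subseteq U\subseteq V(H)$ and
\begin{equation}\label{core}
11\,e(U)\geqslant12\,|U\setminus B|,
\end{equation}
and put $W=V(H)\setminus U$.

The \emph{depth} $d(v)$ of a vertex $v$ is its distance from $U$, which is at most $k-1$. Each $v\in W$ chooses a neighbor of depth $d(v)-1$ as its \emph{parent}. It is then a \emph{child} of this neighbor, and the edge between them is the \emph{parent edge} of $v$. The parent edges form a spanning forest with exactly one vertex of $U$ in each component. The path from $v$ to $U$ in this forest is the \emph{stem} of $v$. An edge that is neither a parent edge nor an edge of $H[U]$ is a \emph{cross edge}.

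\begin{lemma}\label{short}
Every cross edge $xy$ satisfies $d(x)+d(y)\geqslant12$. Consequently:
\begin{itemize}[noitemsep, topsep=0pt]
\item[\rm(i)] a path that starts at $u$ and meets $U$ exactly in its last vertex is either the stem of $u$ or has length at least $13-d(u)$;
\item[\rm(ii)] a path of length at most $3$ with both ends in $U$ lies in $H[U]$.
\end{itemize}
\end{lemma}

\begin{proof}
The stems of $x$ and $y$ together contain $j$ vertices of $W$, where $1\leqslant j\leqslant d(x)+d(y)$. Adding them to $U$ adds their $j$ parent edges and the edge $xy$. If $j\leqslant11$, this preserves \eqref{core}, contrary to the maximality of $U$.

In (i), a path of length $L$ other than the stem contains a cross edge $xy$, and $d(x)+d(y)\leqslant d(u)+L-1$. In (ii), a path that leaves $U$ would contain a cross edge, although all its vertices have depth at most $1$.
\end{proof}

A \emph{node} is a vertex that lies in $U$ or has degree at least $3$. Cutting at the nodes splits the edges outside $H[U]$ into \emph{threads}. Thus a thread is a path, possibly closed, whose ends are nodes and whose inner vertices are degree-two vertices of $W$. The parent edges of the inner vertices account for all but one of the edges of a thread. The remaining edge is either the parent edge of an end, which then lies in $W$, or a cross edge. In the second case we speak of a \emph{cross thread}.

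Let $T$ be a cross thread with cross edge $xy$. The stems of $x$ and $y$ run along $T$ in opposite directions and continue as the stems of the ends of $T$. Together with $xy$ they form a walk $v_0v_1\ldots v_\lambda$ from $U$ to $U$, which we call the \emph{ear} of $T$. It has $\lambda=d(x)+d(y)+1$ and $d(v_i)=\min\{i,\lambda-i\}$, and it is a path if $v_0\neq v_\lambda$. The \emph{excess} of $T$ is
$$t(T)=\lambda-(k-3)=d(x)+d(y)-(k-4).$$
We call $T$ \emph{critical} if $t(T)\in\{0,1,2\}$ and both ends of $T$ have depth at most $2t(T)+1$.

Finally, two subsets or vertices of $W$ are \emph{remote} if no path of length at most $k-1$ in $H[W]$ joins them. Two remote vertices are nonadjacent, so $H$ has a path of length $k-1$ between them, and this path must meet $U$. Since the vertices of $W$ have degree less than $48k$, each of them is remote from all but $O(1)$ vertices of $W$.

The next lemma contains all the local structure that we need.

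\begin{lemma}\label{pair}
Let $T$ and $T'$ be critical threads with the same excess $t$ and with remote interiors. Let $v_0\ldots v_\lambda$ and $v'_0\ldots v'_\lambda$ be their ears.
\begin{itemize}[noitemsep, topsep=0pt]
\item[\rm(i)] If $v_0=v'_0$, then $t\leqslant1$, and a path of length $1-t$ joins $v_0$ to $v_\lambda$.
\item[\rm(ii)] If $t\geqslant1$, then $\{v_0,v_\lambda\}$ and $\{v'_0,v'_\lambda\}$ are disjoint and are joined by an edge.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z$ and $z'$ be inner vertices of $T$ and $T'$, respectively, with
\begin{equation}\label{deep}
d(z)+d(z')\geqslant k-7+2t,
\end{equation}
and let $P$ be a path of length $k-1$ from $z$ to $z'$. We claim that $P$ follows the first ear from $z$ to one of its ends, continues along a path $P_0$ to an end of the second ear, and then follows that ear to $z'$.

Indeed, $P$ meets $U$, so it first runs along $T$ to an end $u$ of $T$. If it does not continue along the stem of $u$, then by Lemma \ref{short}(i) it takes at least
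$$\big(d(z)-d(u)\big)+\big(13-d(u)\big)\geqslant d(z)+11-4t$$
steps to reach $U$. It needs at least $d(z')$ more steps to reach $z'$. By \eqref{deep}, its length is then at least $k+4-2t\geqslant k$, a contradiction. The same reasoning applies from $z'$, which proves the claim.

The vertices $z,z'$ chosen below have depth at least $\ell-4>2t+1$, so they are inner vertices of their threads.

(i) Put $p=\lambda-\ell=\ell-3+t$, and take $z=v_{p-1}$ and $z'=v'_p$. Their depths add up to $2p-1=k-7+2t$. There are four possibilities for the ends of $P_0$.
\begin{itemize}[noitemsep, topsep=2pt]
\item If they are $v_0,v'_0$, then $P$ has length $2p-1\leqslant k-3$, which is too short.
\item If they are $v_\lambda,v'_\lambda$, then $P$ has length at least $(\ell+1)+\ell$, which is too long.
\item If they are $v_0,v'_\lambda$, then $P_0$ has length $(k-1)-(p-1)-\ell=k-\lambda\in\{1,2,3\}$. So $v'_0\neq v'_\lambda$, and $P_0$ lies in $H[U]$ by Lemma \ref{short}(ii). Hence $P_0$ and the second ear form a $C_k$, which is impossible.
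\item If they are $v_\lambda,v'_0$, then $P_0$ has length $(k-1)-(\ell+1)-p=1-t$, as required.
\end{itemize}

(ii) Take $z=v_{\ell-1}$ and $z'=v'_{\ell-1}$. Both have depth $\ell-1$, so \eqref{deep} holds and $P_0$ has length at most $1$. It remains to exclude a common end. If there is one, reverse the ears as needed so that $v_0=v'_0$. Applying (i) in both orders gives $t=1$ and $v_\lambda=v_0=v'_\lambda$. But then $\lambda=2(\ell-1)$ and $P_0$ has length $0$, so $P$ has length $k-2$, a contradiction.
\end{proof}

Call a cross thread \emph{exceptional} if its excess is at least $3$, or if it is critical with excess $1$ or $2$.

\begin{lemma}\label{few}
There are $O(1)$ exceptional threads.
\end{lemma}

\begin{proof}
The depths of two remote vertices add up to at most $k-1$. Hence no two vertices of depth at least $\ell$ are remote, and there are only $O(1)$ such vertices. Each has degree less than $48k$. The cross edge of a thread with excess at least $3$ is incident with one of them, so there are $O(1)$ threads of this kind.

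Now consider the critical threads with a fixed excess $t\in\{1,2\}$. Their interiors are disjoint and have fewer than $k$ vertices each, so each interior is remote from all but $O(1)$ of the others. If there are sufficiently many of these threads, we can therefore choose greedily a long sequence of them with pairwise remote interiors. Fix a direction on each of their ears. By Lemma \ref{pair}(ii), any two of the ears have disjoint sets of ends, joined by an edge. Color each pair by recording which end of the earlier ear and which end of the later ear are joined by such an edge. This uses four colors, so Ramsey's theorem gives a monochromatic set of $2\ell$ ears. The first $\ell$ of them and the last $\ell$ of them supply the two sides of a $K_{\ell,\ell}$. This graph contains $C_k$, a contradiction.
\end{proof}

Call a thread \emph{idle} if it has length $k-3$ and both its ends lie in $U$. Equivalently, it is a cross thread of excess $0$ with both ends in $U$. Let $m$ be the number of threads that are not idle, and let $c$ be the number of cross edges.

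\begin{lemma}\label{count}
$(k-4)c-|W|-|Y\cap W|\geqslant m/3-O(1)$.
\end{lemma}

\begin{proof}
Sum $d(x)+d(y)$ over all edges $xy$ of $H$. With $T$ running over the cross threads, this gives
$$\sum_{v\in W}\deg(v)\,d(v)=\sum_{v\in W}\big(2d(v)-1\big)+\sum_T\big(k-4+t(T)\big),$$
that is,
$$(k-4)c-|W|=\sum_{v\in W}\big(\deg(v)-2\big)d(v)-\sum_Tt(T).$$
Give each $v\in W$ the charge $(\deg(v)-2)d(v)$, decreased by $1$ if $v\in Y$. Give each cross thread $T$ the charge $-t(T)$, and every other thread the charge $0$. The total charge is the left side of the lemma. We move it by three rules, in which charge sent along an edge goes to the thread containing that edge.
\begin{itemize}[noitemsep, topsep=2pt, leftmargin=3em]
\item[(R1)] Each node $v\in W$ sends $1/3$ along every incident edge.
\item[(R2)] Each node $v\in W$ with $d(v)\geqslant2$ sends $1$ to its parent, and sends $(d(v)-2)/2$ along every incident edge except its own parent edge.
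\item[(R3)] Each vertex of $Y\cap W$ without children takes $1$ from the thread of one incident cross edge. Such an edge exists because its degree is at least $2$.
\end{itemize}

Every vertex ends with nonnegative charge. Indeed, if $\deg(v)\geqslant3$, then each of the numbers $\deg(v)/3$, $1$, and $(\deg(v)-1)/2$ is at most $\deg(v)-2$. So a node $v\in W$ sends at most $(\deg(v)-2)d(v)$ in total. Moreover, every vertex of $Y\cap W$ receives at least $1$. If it has a child, that child is a node of depth at least $2$ by Lemma \ref{leaves}, and (R2) applies. Otherwise (R3) applies.

A thread pays at most $2$ under (R3). If it pays anything, its length is at most $2$, because all neighbors of a vertex of $Y$ are nodes. Thus idle threads end with charge $0$. Every excess is at most $k+2$, so the exceptional threads have total charge at least $-O(1)$ by Lemma \ref{few}. It remains to show that any other thread $T$ ends with at least $1/3$.

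If $T$ is not a cross thread, it pays nothing and receives at least $1/3$ from an end in $W$. So let $T$ be a cross thread with ends $u,v$ and excess $t\leqslant2$. No edge of $T$ is the parent edge of an end, so $T$ receives at least $(d(u)-2)/2+(d(v)-2)/2$ under (R2). If $T$ pays under (R3), then its length is at most $2$, so $d(u)+d(v)\geqslant k-5+t$. Its final charge is then at least
$$-t-2+\frac{k-9+t}{2}=\frac{k-13-t}{2}>1.$$
Now suppose that $T$ pays nothing. If $t<0$, it starts with at least $1$. If $t=0$, it has an end in $W$, since it is not idle, and this end sends it at least $1/3$. If $t\in\{1,2\}$, it has an end of depth at least $2t+2$, since it is not critical, and this end sends it at least $t+1/3$.
\end{proof}

We can now finish the proof of the main result of this section.

\begin{thmB}
If $k\geqslant28$ is a fixed even integer, then $\sat(n,C_k)=\frac{k-3}{k-4}\,n+O(1)$.
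\end{thmB}

\begin{proof}
We first bound $|B|$. Idle threads are critical. Their interiors are components of $H[W]$, and so are pairwise remote. By Lemma \ref{leaves}, their inner vertices are not in $Y$ and hence have degree two in $G$ as well.

Let $b\in B$. If at least two idle threads end at $b$, then Lemma \ref{pair}(i) shows that each of them joins $b$ to a neighbor of $b$ in $U$. Since $G$ is reduced, each neighbor occurs at most three times. In any case, therefore, at most $3|N(b)\cap U|+2$ edges at $b$ belong to idle threads. A further $|N(b)\cap U|$ edges at $b$ lie in $H[U]$, and the rest are end edges of threads that are not idle. Summing over $b\in B$ gives $48k|B|\leqslant8e(U)+2|B|+2m$, and so
\begin{equation}\label{big}
(k-2)|B|\leqslant\frac{e(U)}{6}+\frac{m}{24}.
\end{equation}

We have $|E(H)|=e(U)+|W|+c$. Using \eqref{phi}, and then \eqref{core} and Lemma \ref{count}, we obtain
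\begin{align*}
\Phi(G)&\geqslant(k-4)e(U)-(k-2)|U|+\big((k-4)c-|W|-|Y\cap W|\big)\\
&\geqslant\left(k-4-\frac{11}{12}(k-2)\right)e(U)-(k-2)|B|+\frac m3-O(1)\\
&=\frac{k-26}{12}\,e(U)+\frac m3-(k-2)|B|-O(1).
\end{align*}
Since $k\geqslant28$, inequality \eqref{big} gives $\Phi(G)\geqslant-O(1)$. Together with Theorem \ref{upperEC}, this proves the theorem.
\end{proof}

\section{Concluding remarks}

The restriction $k\geqslant28$ comes from the coefficient $(k-26)/12$ in the last computation. That coefficient reflects the absorption of up to eleven vertices at a time in \eqref{core}, each of which may have a neighbor of degree one in $G$. The parity of $k$ matters in Lemmas \ref{pair} and \ref{few}, and we make no claim about odd cycles. As in \cite{mpt}, the additive constant is large as a function of $k$, so the argument does not give the error term $O(k^2)$ conjectured in \cite{fk}.

\end{document}
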